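# A trace proof that Gabor frames over non-cyclic groups are spark deficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis proved that no window on a finite non-cyclic abelian group generates a full spark Gabor frame. We prove this by computing the trace of one translation in two bases. The proof treats all groups and all windows at once. The same computation places an explicit family of almost $2|G|$ time-frequency shifts in a hyperplane. A similar trace argument gives a short proof of Malikiosis's second theorem, on eigenvectors of Clifford unitaries.

## 1. Introduction

Let $G$ be a finite abelian group of order $N$, and let $\widehat G$ be its character group. For $\lambda=(x,\xi)\in G\times\widehat G$, the time-frequency shift $\pi(\lambda)$ acts on $\mathbb C^G$ by
$$
(\pi(x,\xi)f)(y)=\xi(y)f(y-x).
$$
We write $G\times \widehat G$ additively, so $\pi(0)=I$, and we let $T_x=\pi(x,1)$ be translation by $x$. The definition gives
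$$
\pi(x,\xi)\,\pi(x',\xi')=\overline{\xi'(x)}\;\pi(x+x',\xi\xi'). \tag{1}
$$

The *Gabor frame* of a window $f\in\mathbb C^G$ is the indexed family $(\pi(\lambda)f)_{\lambda\in G\times\widehat G}$. It has *full spark* if any $N$ of its $N^2$ members are linearly independent. Otherwise it is *spark deficient*.

**Theorem 1** (Malikiosis [7, Theorem 1.1]). *If $G$ is not cyclic, then the Gabor frame of every $f\in\mathbb C^G$ is spark deficient.*

### Previous work

If $G$ is cyclic, almost every window generates a full spark frame. Lawrence, Pfander and Walnut [5] proved this for prime $N$, and Malikiosis [6] proved it for all $N$. The failure for $G=(\mathbb Z/2)^2$ was known before [7]; see [8].

The only proof of Theorem 1 that I know of in the literature is the one in [7]. It has four parts:

1. Spark deficiency of all windows passes from a subgroup to the whole group. This reduces the problem to $G=(\mathbb Z/p)^2$.
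2. The case $p=2$ is treated by an antisymmetry argument.
3. For odd $p$, the window is arranged as a $p\times p$ matrix. Its adjugate gives a vector which, by row and column computations, is orthogonal to $2p^2-2$ shifts of the window.
4. A genericity argument covers the windows whose adjugate vanishes.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs none of these four steps: there is no reduction, case distinction, determinant or genericity argument. Beyond elementary facts about finite abelian groups, it uses only that the trace of an operator does not depend on the basis.

Sections 3 and 4 are supplements, and the proof of Theorem 1 does not depend on them. Section 3 recovers and extends the counts of shifts in a hyperplane given in [7]. Section 4 gives a short, self-contained proof of the other spark deficiency theorem of [7].

## 2. Proof of Theorem 1

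Since $G$ is not cyclic, it has two distinct subgroups $H$ and $K$ of the same order, for example the two factors of a subgroup $\mathbb Z/p\times\mathbb Z/p$. Fix $k\in K\setminus H$. Let $K^\perp$ be the group of the $N/|K|$ characters of $G$ that are trivial on $K$. Then
$$
\Lambda=H\times K^\perp
$$
is a group of order $N$. By (1), $T_k$ commutes with $\pi(\lambda)$ for every $\lambda\in\Lambda$.

If the $N$ vectors $v_\lambda=\pi(\lambda)f$, $\lambda\in\Lambda$, are dependent, we are done. Otherwise they form a basis, and we can write
$$
T_kf=\sum_{\mu\in\Lambda}c_\mu v_\mu .
$$
Applying $\pi(\lambda)$ with $\lambda\in\Lambda$ gives
$$
T_kv_\lambda=c_0v_\lambda+\sum_{\mu\in\Lambda\setminus\{0\}}c_\mu\,\pi(\lambda)v_\mu .
$$
By (1), $\pi(\lambda)v_\mu$ is a scalar multiple of $v_{\lambda+\mu}$. So every diagonal entry of $T_k$ in this basis equals $c_0$, and $\operatorname{tr}T_k=Nc_0$.

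But $k\neq0$, so $T_k$ permutes the standard basis without fixed points, and $\operatorname{tr}T_k=0$. Hence $c_0=0$. Thus $T_kf$ is a linear combination of the $N-1$ vectors $v_\mu$ with $\mu\ne0$. Since $(k,1)\notin\Lambda$, this is a dependence among $N$ members of the Gabor frame with distinct indices. $\qquad\blacksquare$

**Remarks.** The hypothesis enters only through the existence of two distinct subgroups of equal order. This property characterizes the non-cyclic groups among finite abelian groups.

In the language of Gabor analysis, $(k,1)$ lies in the adjoint lattice of $\Lambda$, and the identity $c_0=0$ is a special case of the Wexler–Raz biorthogonality relations [10, 2]. The trace computation proves this case directly. The observation behind the proof is that a non-cyclic group has a lattice of order $N$ that differs from its adjoint.

## 3. Many shifts in one hyperplane

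The same computation gives a large set of indices that fails to span for every window.

**Theorem 2.** *Let $H,K$ be subgroups of $G$ of equal order, let $d=|H|/|H\cap K|$, and put*
$$
S=\big((H\times K^\perp)\cup(K\times H^\perp)\big)\setminus\{0\}.
$$
*Then $|S|=2N-N/d^2-1$. For every $f\in\mathbb C^G$, the vectors $\pi(\lambda)f$, $\lambda\in S$, lie in a hyperplane.*

*Proof.* The groups $\Lambda=H\times K^\perp$ and $\Lambda'=K\times H^\perp$ both have order $N$. Their intersection is $(H\cap K)\times(H+K)^\perp$. It has order $N/d^2$, because $|H+K|=d^2|H\cap K|$. This gives the formula for $|S|$.

We have
$$
\operatorname{tr}\pi(x,\xi)=0\qquad\text{whenever }(x,\xi)\neq0. \tag{2}
$$
Indeed, in the standard basis the diagonal vanishes if $x\ne0$, and it sums to $\sum_y\xi(y)=0$ if $x=0$ and $\xi\neq1$.

Suppose first that $(\pi(\lambda)f)_{\lambda\in\Lambda}$ is a basis, and let $\nu\in\Lambda'\setminus\{0\}$. By (1) and (2), $\pi(\nu)$ commutes with every $\pi(\lambda)$, $\lambda\in\Lambda$, and has trace zero. The computation of Section 2, with $\pi(\nu)$ in place of $T_k$, shows that $\pi(\nu)f$ lies in the hyperplane spanned by the $\pi(\mu)f$, $\mu\in\Lambda\setminus\{0\}$. This proves the theorem for such $f$.

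To treat the remaining windows, choose a set $R$ of representatives for both $G/H$ and $G/K$. Such a set exists: each coset of $H+K$ contains equally many cosets of $H$ and of $K$, and each of the former meets each of the latter, so we can pair them and pick a point in each intersection.

Let $g=\mathbf 1_R$. The nonzero vectors $\pi(h,\xi)g=\xi\,\mathbf 1_{R+h}$, $(h,\xi)\in\Lambda$, are pairwise orthogonal. For different $h$ their supports are disjoint, and for equal $h$ this is orthogonality of the characters of $G/K$. Hence they form a basis.

For any $f$, the polynomial $t\mapsto\det\big(\pi(\lambda)(f+tg)\big)_{\lambda\in\Lambda}$ therefore has a nonzero coefficient of $t^N$. So the first case applies to $f+tg$ for all but finitely many $t$. For those $t$, the matrix with columns $\pi(\lambda)(f+tg)$, $\lambda\in S$, has rank less than $N$. This is a closed condition, so it also holds at $t=0$. $\qquad\blacksquare$

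For $G=(\mathbb Z/n)^2$, with $H$ and $K$ the coordinate axes, Theorem 2 gives $2n^2-2$ shifts in a hyperplane. When $n$ is an odd prime, $S$ is exactly the set found in [7] by means of the adjugate. If $G$ contains $(\mathbb Z/2)^2$, we can take $d=2$ and get $7N/4-1$ shifts. The count stated in [7] for this case is $3N/2$, which is the same for $N=4$ and smaller for $N>4$.

## 4. Eigenvectors of Clifford unitaries

Now let $G=\mathbb Z/N$ with $N$ odd. Put $\omega=e^{2\pi i/N}$ and $\tau=\omega^{(N+1)/2}$, and let $(Mf)(y)=\omega^yf(y)$. For $\lambda=(a,b)\in(\mathbb Z/N)^2$, define
$$
D_\lambda=\tau^{ab}\,T_aM^b .
$$
These are the time-frequency shifts up to unimodular factors. For $F\in\mathrm{SL}(2,\mathbb Z/N)$, let $U_F$ denote a unitary operator satisfying
$$
U_FD_\lambda U_F^*=D_{F\lambda}\qquad\text{for all }\lambda. \tag{3}
$$
We use only this defining relation.

**Theorem 3** (Malikiosis [7, Theorem 4.1]). *If $\gcd(\operatorname{ord}F,N)>1$, then every eigenvector of $U_F$ generates a spark deficient Gabor frame.*

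Dang, Blanchfield, Bengtsson and Appleby [1] treated square-free $N$. The proof in [7] combines a criterion from [1] with a $p$-adic analysis of the orbits of $F$ and an evaluation of Gauss sums.

Below, passing to prime order makes the orbit analysis unnecessary. The idea of using a union of $F$-orbits comes from [1]. Formula (4) is due to Howe [3] over finite fields, and the argument we give for it is the one in Prasad [9]. See [4] for more on this character.

*Proof.* Let $f$ be an eigenvector of $U=U_F$, and let $p$ be a prime dividing both $N$ and $n=\operatorname{ord}F$. Replace $F$ and $U$ by their $(n/p)$-th powers, and multiply $U$ by a suitable unimodular scalar. Then (3) still holds, $F$ has order $p$, and $Uf=f$.

The fixed points of $F$ form a proper subgroup of $(\mathbb Z/N)^2$. So at least $N^2/2\ge N$ points lie in orbits of size $p$. Let $\Omega$ be a union of $N/p$ such orbits. By (3),
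$$
U(D_\lambda f)=D_{F\lambda}f .
$$
If the $N$ vectors $D_\lambda f$, $\lambda\in\Omega$, formed a basis, then $U$ would permute this basis without fixed points, and $\operatorname{tr}U$ would be $0$.

On the other hand, by (1) and (2), the $N^2$ operators $D_\lambda$ are orthogonal for the inner product $\operatorname{tr}(AB^*)$. They therefore form a basis of the space of $N\times N$ matrices. The map $X\mapsto UXU^*$ is $U\otimes\overline U$, so its trace is $|\operatorname{tr}U|^2$. By (3) it permutes the basis $(D_\lambda)$, whence
$$
|\operatorname{tr}U|^2=\#\{\lambda:F\lambda=\lambda\}\ge1. \tag{4}
$$
So the vectors $D_\lambda f$, $\lambda\in\Omega$, are dependent. $\qquad\blacksquare$

## References

[1] H. B. Dang, K. Blanchfield, I. Bengtsson and D. M. Appleby, *Linear dependencies in Weyl–Heisenberg orbits*, Quantum Inf. Process. **12** (2013), 3449–3475.

[2] H. G. Feichtinger, W. Kozek and F. Luef, *Gabor analysis over finite abelian groups*, Appl. Comput. Harmon. Anal. **26** (2009), 230–248.

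[3] R. Howe, *On the character of Weil's representation*, Trans. Amer. Math. Soc. **177** (1973), 287–298.

[4] F. Ladisch, *The character of the Weil representation of a finite abelian group of odd order*, arXiv:2303.09676.

[5] J. Lawrence, G. E. Pfander and D. Walnut, *Linear independence of Gabor systems in finite dimensional vector spaces*, J. Fourier Anal. Appl. **11** (2005), 715–726.

[6] R.-D. Malikiosis, *A note on Gabor frames in finite dimensions*, Appl. Comput. Harmon. Anal. **38** (2015), 318–330.

[7] R.-D. Malikiosis, *Spark deficient Gabor frames*, Pacific J. Math. **294** (2018), no. 1, doi:10.2140/pjm.2018.294.159; arXiv:1602.09012.

[8] G. E. Pfander, *Gabor frames in finite dimensions*, in *Finite Frames*, Birkhäuser, 2013, 193–239.

[9] A. Prasad, *On character values and decomposition of the Weil representation associated to a finite abelian group*, arXiv:0903.1486.

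[10] J. Wexler and S. Raz, *Discrete Gabor expansions*, Signal Processing **21** (1990), 207–220.
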